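\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\N}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\mathsf H}
\newcommand{\EP}{\mathsf N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ol}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Iterated FDR Thresholding on a Rescaled Design\\
is Asymptotically Minimax over All Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

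\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a $k$-sparse vector $\beta\in\R^p$ from
$y=X\beta+z$, $z\sim\N(0,\sigma^2I_n)$, when the matrix $X$ may be drawn from
any distribution with $\E\|X\|_F^2\le p$. Put $\rho=2k\log(p/k)/n$ and let
$k\to\infty$, $k/p\to0$. We show that the smallest squared error that any
design and any estimator can guarantee with probability tending to one is
\[
 n\sigma^2\left(\frac{e^\rho-1}{\rho}-1\right),
\]
up to a factor $1+o(1)$ in $\rho$. This holds whenever
$n\gg\max\{k,\sqrt k\log(p/k)\}$, which includes sample sizes far below the
threshold $2k\log(p/k)$ of $\ell_1$ methods. The limit is attained in
polynomial time, by multiplying the columns of a Gaussian matrix by random
scales and alternating a step-up selection rule with least squares. When
$\rho\to0$ it equals $\sigma^2k\log(p/k)$, half of the minimax risk for
orthogonal and Gaussian designs, and no knowledge of $k$ is needed. We also
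obtain the leading constant in the number of measurements for stable compressed
sensing. To recover an arbitrary vector with squared error at most $\alpha$
times that of its best $k$-term approximation,
$(1+o(1))\,2k\log(p/k)/\rho_\alpha$ measurements are necessary, and sufficient
in polynomial time, where $(e^{\rho_\alpha}-1)/\rho_\alpha=\alpha$.
\end{abstract}

\section{Introduction}

Compressed sensing began with the discovery that a vector in $\R^p$ with $k$
nonzero entries can be recovered, stably and by convex programming, from about
$k\log(p/k)$ random linear measurements \cite{CRT,Donoho}. In its statistical
form, the problem is to estimate $\beta$ from
\begin{equation}\label{eq:model}
 y=X\beta+z,\qquad z\sim\N(0,\sigma^2I_n),\qquad \|\beta\|_0\le k,
\end{equation}
where the $n\times p$ matrix $X$ is normalized so that its columns have unit
squared length on average. The order of the error is well understood. With
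enough measurements, the Lasso and its relatives achieve a multiple of
$\sigma^2k\log(p/k)$ \cite{BLT}, and Cand\`es and Davenport \cite{CD} showed
that no choice of $X$ improves on this order.

For particular designs the constant is known too. If $X$ is orthogonal and
$k/p\to0$, the minimax risk is
\begin{equation}\label{eq:two}
 (1+o(1))\,2\sigma^2k\log(p/k)
\end{equation}
\cite{DJ}. Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ} proved that,
over a wide range of $k$, thresholding with the false discovery rate (FDR)
procedure of Benjamini and Hochberg \cite{BH} attains \eqref{eq:two} without
knowing $k$. Su and Cand\`es \cite{SC} carried this to regression. When $X$ has
independent $\N(0,1/n)$ entries and $(k\log p)/n\to0$, they showed that the
SLOPE estimator \cite{SLOPE} attains \eqref{eq:two} in probability and that no
estimator does better. Guo, Ghosh, Weng and Maleki \cite{GGWM} established the
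same constant in expectation when $k\log(p/k)/n\to0$.

Two questions remain. The first concerns the design. Su and Cand\`es asked what
holds for broader classes of matrices, and one would like to know in particular
whether the constant $2$ belongs to the problem or only to the matrices
studied. The second concerns the sample size. They regarded their condition on
$n$ as essentially unimprovable, because with a Gaussian matrix $\ell_1$ methods
fail below $n=2k\log(p/k)$ even without noise \cite{DT}. What, then, is the best
error achievable from a given number of measurements, and can a tractable
procedure achieve it?

This paper answers both questions. Throughout, we write
\begin{equation}\label{eq:rho}
 L=\log(p/k),\qquad \rho=\frac{2kL}{n},\qquad
 \cE(r)=\frac{e^r-1}{r}-1=\frac r2+\frac{r^2}{6}+\cdots .
\end{equation}
A \emph{design} is a random $n\times p$ matrix $X$, independent of $z$, with
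$\E\|X\|_F^2\le p$. The orthogonal and Gaussian designs above meet this energy
budget with equality. An \emph{estimator} is a function of $y$ and of the random
variables used to draw $X$, among which we include any auxiliary randomization.
As in \cite{SC}, the vector $\beta$ is arbitrary but fixed before $X$ is drawn.

\subsection{Rescaling and iterated FDR thresholding}\label{sec:proc}

Fix $0<\epsilon\le1/100$ and a parameter $r\ge\epsilon$. Let $G$ be an
$n\times p$ matrix with independent $\N(0,1/n)$ entries, and let
$U_1,\dots,U_p$ be independent and uniform on $[0,1]$, independent of $G$. The
\emph{rescaled design} has columns
\begin{equation}\label{eq:design}
 X_j=\sqrt{w_j}\,G_j,\qquad
 w_j=\frac{e^{rU_j}-1+\epsilon^2}{\cE(r)+\epsilon^2}.
\end{equation}
Since $\E w_j=1$, we have $\E\|X\|_F^2=p$. In terms of
$\gamma_j=\sqrt{w_j}\,\beta_j$, the model is $y=G\gamma+z$.

We estimate $\gamma$ by repeated testing. For a set $S$ of variables, let
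$\hat\gamma^S\in\R^p$ be the least-squares fit of $y$ on the columns of $G$ in
$S$, and put
\[
 \hat\tau_S=\frac{\|y-G\hat\gamma^S\|}{\sqrt n},\qquad
 \tilde\gamma^S=\hat\gamma^S+G'(y-G\hat\gamma^S).
\]
We treat $\tilde\gamma^S$ as a noisy copy of $\gamma$ with noise level
$\hat\tau_S$. Order its entries by decreasing magnitude and set
\begin{equation}\label{eq:stepup}
 R=\max\bigl\{i:\ |\tilde\gamma^S|_{(i)}\ge(1+\epsilon)\lambda_i\hat\tau_S\bigr\},
 \qquad \lambda_i=1+\sqrt{2\log(6p/i)},
\end{equation}
with $R=0$ if there is no such $i$. Let $S^+$ index the $R$ largest entries.
This is the Benjamini--Hochberg step-up rule with slightly raised critical
values. The algorithm starts from $S=\emptyset$ and repeats the following
round.
\begin{enumerate}
\item If $\hat\tau_S=0$, stop with $\hat S=S$.
\item Compute $S^+$. If $\hat\tau_{S^+}^2\ge(1-\epsilon)\hat\tau_S^2$, stop with
 $\hat S=S^+$. Otherwise replace $S$ by $S^+$.
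\end{enumerate}
The output is $\hat\beta_j=\hat\gamma^{\hat S}_j/\sqrt{w_j}$. A round consists
of a least-squares fit, a matrix--vector product and a sort. The algorithm uses
neither $k$ nor $\sigma$.

\subsection{Sparse regression}

We consider sequences of problems in which $k$, $n$ and $r$ depend on
$p\to\infty$, while $\epsilon$ is fixed, and assume
\begin{equation}\label{eq:regime}
 k\to\infty,\qquad \frac kp\to0,\qquad
 r\ge\max\{\epsilon,(1+8\epsilon)\rho\},\qquad
 r=o\bigl(\min\{L,\sqrt k\}\bigr).
\end{equation}

\begin{theorem}\label{thm:upper}
Under \eqref{eq:regime}, the design and estimator of Section \ref{sec:proc}
satisfy
\[
 \sup_{\sigma\ge0}\ \sup_{\|\beta\|_0\le k}\
 \P\left(\|\hat\beta-\beta\|^2>(1+8\epsilon)\,\frac{\cE(r)}{r}\cdot
 2\sigma^2k\log(p/k)\right)\longrightarrow0 .
\]
With probability tending to one, also uniformly, the algorithm stops within
$n\log n$ rounds.
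\end{theorem}

Take $r=\max\{\epsilon,(1+8\epsilon)\rho\}$. The last condition in
\eqref{eq:regime} then says that $n\gg\max\{k,\sqrt kL\}$. Using
$2\cE(\epsilon)/\epsilon\le1+\epsilon/2$ and $\cE(x)\ge x/2$, we see that the
error bound is at most
\begin{equation}\label{eq:achieved}
 n\sigma^2\,\cE\bigl((1+9\epsilon)\rho\bigr).
\end{equation}
No other design and estimator can improve on this, whatever their computational
cost.

\begin{theorem}\label{thm:lower}
Let $k/p\to0$, let $n$ be arbitrary, and fix $\sigma>0$ and $0<\epsilon<1$. For
every sequence of designs and estimators,
\[
 \liminf_{p\to\infty}\ \sup_{\|\beta\|_0\le k}\
 \P\Bigl(\|\hat\beta-\beta\|^2>n\sigma^2\cE\bigl((1-\epsilon)\rho\bigr)\Bigr)
 \ \ge\ \frac\epsilon2 ,
\]
and
$\sup_{\|\beta\|_0\le k}\E\|\hat\beta-\beta\|^2>n\sigma^2\cE((1-\epsilon)\rho)$
for all large $p$.
\end{theorem}

Thus $n\sigma^2\cE(\rho)$ is the limit for sparse regression over all designs.
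Two consequences deserve mention.

First, suppose $\rho\to0$, which covers the regime of \cite{SC} when
$k\to\infty$. The limit is then
\[
 (1+o(1))\,\sigma^2k\log(p/k),
\]
one half of \eqref{eq:two}, for the same total energy. The single choice
$r=\epsilon$ attains it within a factor $1+9\epsilon$ for all such $k$, so that
design and estimator together adapt to the unknown sparsity. The gain comes
from randomization. Under a Gaussian design, the worst signal has all its
entries just below the detection threshold. Under \eqref{eq:design}, each
coordinate has its own threshold, which the signal cannot anticipate.

Second, nothing special happens at $\rho=1$, where $\ell_1$ methods break down.
Stable recovery in polynomial time is possible for every fixed $\rho$, and also
for $\rho\to\infty$. It requires no assumption on the nonzero entries, whose
magnitudes may range over arbitrarily many scales.

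The probability in Theorem \ref{thm:lower} need not tend to one. A design may
spend no energy with probability $\pi$, and energy $p/(1-\pi)$ otherwise. This
multiplies the error by $1-\pi$, at the price of failing with probability
$\pi$.

\subsection{Back to compressed sensing}

One might suspect that these results depend on how we normalized $X$. We
therefore turn to the standard problem of stable recovery, which involves no
normalization. Let $x_{[k]}$ keep the $k$ largest entries of $x\in\R^p$ in
magnitude, and set the others to zero. We seek a random $n\times p$ matrix $A$,
and a decoder that computes $\hat x$ from $Ax$, for which the failure
probability
\[
 \pi_\alpha=\sup_{x\in\R^p}\
 \P\bigl(\|\hat x-x\|^2>\alpha\,\|x-x_{[k]}\|^2\bigr)
\]
is small. This is known as $\ell_2/\ell_2$ recovery. Randomness is
indispensable here, as a fixed matrix needs $n$ proportional to $p$ \cite{CDD}.
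For $\alpha>1$, let $\rho_\alpha>0$ be the solution of
$(e^{\rho_\alpha}-1)/\rho_\alpha=\alpha$.

\begin{theorem}\label{thm:cs}
Suppose that $k\to\infty$ and $k/p\to0$, that $\alpha$ stays bounded away from
one, and that $\log\alpha=o(\min\{L,\sqrt k\})$. Fix $0<\delta<1$.
\begin{enumerate}
\item[(i)] If $n\ge(1+\delta)\,2k\log(p/k)/\rho_\alpha$, a rescaled design and a
 polynomial-time decoder achieve $\pi_\alpha\to0$.
\item[(ii)] If $n\le(1-\delta)\,2k\log(p/k)/\rho_\alpha$, every random matrix and
 every decoder have $\liminf\pi_\alpha\ge\delta/4$.
\end{enumerate}
\end{theorem}

For example, the number of measurements needed is about $1.59\,kL$ for
$\alpha=2$, $0.86\,kL$ for $\alpha=4$, and $0.31\,kL$ for $\alpha=100$. It
behaves like $kL/(\alpha-1)$ for $\alpha$ near one and like $2kL/\log\alpha$ for
large $\alpha$. To our knowledge, the leading constant was not known for any
$\alpha$, even for decoders with unlimited running time.

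\subsection{Organization and notations}

Section \ref{sec:alt} compares our construction with earlier ones. Section
\ref{sec:scales} isolates the property of the scales $w_j$ that drives the
result. Section \ref{sec:iter} proves Theorems \ref{thm:upper} and
\ref{thm:cs}(i), and Section \ref{sec:lower} proves Theorems \ref{thm:lower} and
\ref{thm:cs}(ii). Three technical lemmas are proved in the Appendix.

The complement of $S$ is $\ol S$. The vector $a_S$ agrees with $a$ on $S$ and is
zero elsewhere, while $G_S$ is the submatrix of columns in $S$. We write
$\|\cdot\|$ for the Euclidean and spectral norms, and $\Phi$ for the standard
normal distribution function. Logarithms are natural.

\section{Alternatives to rescaling?}\label{sec:alt}

\subsection{Standard Gaussian designs}

When $n$ and $k$ are proportional to $p$, the worst-case error of the optimally
tuned Lasso is known exactly \cite{DMM}. For small $k/p$ it is about
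$n\sigma^2\rho/(1-\rho)$, and it is infinite beyond the threshold of \cite{DT}.
Exhaustive search goes further. Verzelen \cite{Verzelen} showed that the minimax
risk grows exponentially in $\rho$, with unspecified constants in the exponent,
and Reeves, Xu and Zadik \cite{RXZ} found the sharp threshold for binary signals
of known amplitude. However, there is evidence that the region $\rho>1$ is
computationally hard under this design \cite{GZ,FP}. Our results do not conflict
with that evidence, since we change the design. See \cite{Survey} for a recent
account of the different asymptotic regimes.

\subsection{Spatial coupling and power allocation}

Spatially coupled matrices allow message passing to beat the $\ell_1$ threshold
\cite{Krzakala,DJM}, and the limits of optimal linear encoders were studied in
\cite{WV}. In that work the entries of $\beta$ have a fixed, known distribution
and $k$ is proportional to $p$. Our guarantee is uniform over all sparse
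vectors.

The closest precedent for \eqref{eq:design} is the exponential power allocation
with which Joseph and Barron \cite{JB} made sparse superposition codes
efficiently decodable at rates up to capacity. There the nonzero amplitudes are
known, and they are assigned to known blocks of coordinates. Here the amplitudes
are adversarial, so one allocation has to serve all of them, much as in the
broadcast approach to fading channels \cite{SS}. Unequal treatment of columns
also appears in the rate sharing of \cite{RG}, and random rescaling of
coordinates in precision sampling \cite{AKO}.

\subsection{Sketching and greedy algorithms}

For $\alpha$ in a bounded range, the number of measurements needed for
$\ell_2/\ell_2$ recovery is known to be of order $kL/(\alpha-1)$
\cite{GLPS,PW11,NS}. For large $\alpha$, Price and Woodruff \cite{PW12} proved a
lower bound of order $kL/\log\alpha$ and an upper bound larger by a factor
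$\log^*k$. Their lower bounds use the capacity of a Gaussian channel at one
noise level. To find the constant, we use many noise levels at once. The
decoders of \cite{GLPS,NS} run in sublinear time, which ours does not.

Our algorithm combines familiar steps. FDR-based selection within a greedy
iteration was proposed in \cite{StOMP}, and alternating selection with refitting
is hard thresholding pursuit \cite{Foucart}. Ndaoud \cite{Ndaoud} obtained
\eqref{eq:two} from iterative hard thresholding. The new point in our analysis
is that it remains sharp when $\rho$ is not small, although the restricted
isometry constant of order $k$ is then large.

\section{Rescaled columns}\label{sec:scales}

\subsection{Preliminaries}

Write $w_j=\omega(U_j)$ and put $\kappa=(1-\epsilon^2)/(\cE(r)+\epsilon^2)$. The
function $\omega$ was chosen so that
\begin{equation}\label{eq:ode}
 \kappa+\omega(u)=\frac{e^{ru}}{\cE(r)+\epsilon^2}=\frac{\omega'(u)}{r}.
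\end{equation}

\begin{fact}\label{f:key}
For every $x>0$, $\E[(\kappa+w_j)\one\{w_j\le x\}]\le x/r$.
\end{fact}
Indeed, the left side is $r^{-1}\int_0^1\omega'(u)\one\{\omega(u)\le x\}\,du$,
and $\omega$ is positive and increasing.

\begin{fact}\label{f:bounds}
We have $\kappa+w_j\le w_j/\epsilon^2$, $\ w_j\le r+2$, and
$1/\kappa\le\frac{1+2\epsilon}{1-\epsilon^2}\,\cE(r)$.
\end{fact}
The first bound holds because $(\kappa+\omega)/\omega$ is largest at $u=0$. The
other two use $\cE(r)\ge r/2\ge\epsilon/2$, which gives
$w_j\le(e^r-1)/\cE(r)=r+r/\cE(r)\le r+2$ and $\epsilon^2\le2\epsilon\cE(r)$.

\subsection{Energy below a threshold}

Fact \ref{f:key} limits the energy that any signal can place below any
threshold. The bound holds simultaneously for all thresholds, as we prove in the
Appendix.

\begin{lemma}\label{lm:energy}
Fix $\beta\in\R^p$ and a set $H_0$ of $k_0$ indices. There is a random variable
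$D\ge0$ with $\E D\le8\epsilon^{-2}\sqrt{k_0}$ such that, for all $\theta>0$,
\[
 \sum_{j\in H_0}(\kappa\beta_j^2+\gamma_j^2)\,\one\{\gamma_j^2\le\theta\}
 \le\left(\frac{k_0}{r}+D\right)\theta .
\]
\end{lemma}

An informal calculation shows how this leads to $\cE$. Suppose that a procedure
finds exactly the coordinates with $\gamma_j^2>\theta$, and let $N$ be the set
of nonzero coordinates that it misses. These act as extra noise. The level at
which a coordinate stands out is therefore
$\theta=2L(\sigma^2+\|\gamma_N\|^2/n)$. Neglecting $D$, the lemma gives
\[
 \kappa\|\beta_N\|^2+\|\gamma_N\|^2\le\frac{k\theta}{r}
 =\frac\rho r\bigl(n\sigma^2+\|\gamma_N\|^2\bigr).
\]
If $r\ge\rho$, the term $\|\gamma_N\|^2$ can be removed from both sides. What
remains is $\|\beta_N\|^2\le(\rho/r)\,n\sigma^2/\kappa$, and
$1/\kappa\approx\cE(r)$. The next section makes this rigorous.

\section{Analysis of the iteration}\label{sec:iter}

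\subsection{Architecture of the proof}

Assume \eqref{eq:regime}, and define
\[
 \eta=(r/L)^{1/4},\qquad f=\lceil\eta k/r\rceil,\qquad m=\lceil k/\eta^2\rceil .
\]
The integer $f$ will bound the number of false discoveries. We treat two
settings together.
\begin{enumerate}
\item[(I)] $\|\beta\|_0\le k$, $\sigma\ge0$, and the algorithm is that of Section
 \ref{sec:proc}.
\item[(II)] $\beta$ is arbitrary, $\sigma=0$ and $\rho\ge r/2$. In step 2, the
 algorithm also stops with $\hat S=S^+$ if $|S^+|\ge m$.
\end{enumerate}

\begin{proposition}\label{prop:main}
Let $t=\|\beta-\beta_{[k]}\|^2$. In either setting, with probability tending to
one uniformly in $\beta$ and $\sigma$, the algorithm stops within $n\log n$
rounds and
\[
 \|\hat\beta-\beta\|^2\le t+(1+8\epsilon)\,\frac\rho r\,\cE(r)\,(n\sigma^2+t).
\]
\end{proposition}

The sets visited by the algorithm depend on the data, so we need estimates that
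hold for many sets at once. A union bound over all sets of size $k$ would cost
$kL$ in the exponent, which is comparable with $n$. But the algorithm visits
only sets that lie, up to $f$ elements, inside one fixed set $H$. A union bound
over those costs only $O(|H|+fL)=o(n)$.

In this section, $C$ denotes a constant depending only on $\epsilon$. The symbol
$o(1)$ denotes a deterministic sequence that does not depend on $\beta$, on
$\sigma$, or on any of the sets involved. All statements are for large $p$.

Put $\mu(s)=\sqrt s\,\lambda_s$ and $\mu(0)=0$. This function is increasing on
$[0,p]$. Since $\epsilon\le r=o(L)$, we have $\eta\to0$, $f\ge k/L$ and
$m=O(k\sqrt L)$. Hence
\begin{equation}\label{eq:lam}
 \lambda_s^2=(2+o(1))L\qquad\text{uniformly for } f\le s\le4mL .
\end{equation}
In particular $\mu(f)^2=(2+o(1))fL$. Now $f=o(k/r)$ and $fL\ge k/\eta^3$, while
$kL/r=\rho n/(2r)$. Therefore
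\begin{equation}\label{eq:sizes}
 m=o(\mu(f)^2),\qquad \mu(f)^2=o(kL/r)=o(\rho n/r)=o(n).
\end{equation}

In setting (I), let $H=H_0$ be a fixed set of $k$ indices containing
$\supp\beta$. In setting (II), let $H_0$ index the $k+\lceil k^{3/4}\rceil$
largest entries of $|\beta|$, let $H_1$ index the $2m$ largest entries of
$|\gamma|$ outside $H_0$, and put $H=H_0\cup H_1$. In both settings, $H$ does
not depend on $(G,z)$, and $h=|H|$ satisfies $k\le h\le3m$.

The scales enter through the following two bounds, which hold with probability
tending to one:
\begin{gather}
 \sum_{j\in H_0}(\kappa\beta_j^2+\gamma_j^2)\one\{\gamma_j^2\le\theta\}
 \le(1+o(1))\,\frac{k\theta}{r}\quad\text{for all }\theta>0,\label{eq:W1}\\
 \|\gamma_{\ol{H_0}}\|^2\le(1+o(1))\,t .\label{eq:W2}
\end{gather}
The first follows from Lemma \ref{lm:energy} and Markov's inequality, because
$\sqrt k=o(k/r)$. The second is trivial in setting (I). In setting (II),
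$\beta_j^2\le t/k^{3/4}$ for $j\notin H_0$. So by Fact \ref{f:bounds}, the left
side of \eqref{eq:W2} has mean at most $t$ and variance at most
$(r+2)t^2/k^{3/4}=o(t^2)$.

Next we record what is needed from $G$ and $z$. For a set $S$, with
$T=S\cap H$, define
\[
 e_S=z+G\gamma_{\ol T},\qquad
 \tau_S^2=\sigma^2+\|\gamma_{\ol T}\|^2/n .
\]
Then $y=G\gamma_T+e_S$, and for fixed $S$ and $w$ we have
$e_S\sim\N(0,\tau_S^2I_n)$. Call $S$ \emph{clean} if $|S\setminus H|<f$. Call it
\emph{regular} if it is clean and, in setting (II), $|S|<m$.

\begin{lemma}\label{lm:gauss}
Conditionally on $w$, with probability $1-o(1)$, the following hold for all
clean sets $S$, all sets $A$, and all vectors $d$ supported on $S$. With
$T=S\cap H$ and $a=|A\setminus H|$,
\begin{align}
 \|e_S\|&=(1+o(1))\sqrt n\,\tau_S,\label{eq:G1}\\
 \|(G'e_S-\gamma_{\ol T})_A\|&\le\tau_S\bigl[(1+o(1))\mu(a)+o(1)\mu(f)\bigr],
 \label{eq:G2}\\
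 \|((G'G-I)d)_A\|&\le Cn^{-1/2}\,[\mu(a)+\mu(f)]\,\|d\|.\label{eq:G3}
\end{align}
\end{lemma}

The proof is in the Appendix. From now on we assume
\eqref{eq:W1}--\eqref{eq:G3}, and the argument is deterministic.

\subsection{Refitting}

\begin{lemma}\label{lm:refit}
If $S$ is clean, then
\begin{equation}\label{eq:R1}
 \hat\tau_S\le(1+o(1))\tau_S,\qquad
 \|(\hat\gamma^S-\gamma)_S\|\le3\|\gamma_{S\setminus H}\|+C\tau_S\mu(f).
\end{equation}
If $S$ is regular, then also $\hat\tau_S=(1+o(1))\tau_S$, and
\begin{align}
 \|\gamma_B\|&\le o(1)\,\tau_S\,\mu(|B|)&&\text{for all }B\subset\ol H,
 \label{eq:R2}\\
 \|(\tilde\gamma^S-\gamma)_A\|&\le
 \tau_S\bigl[(1+o(1))\mu(|A\setminus H|)+o(1)\mu(f)\bigr]&&\text{for all }A .
 \label{eq:R3}
\end{align}
\end{lemma}

\begin{proof}
Let $T=S\cap H$ and $d=\hat\gamma^S-\gamma_T$, so that the residual is
$e_S-Gd$. Least squares does at least as well as $\gamma_T$, so
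$\sqrt n\,\hat\tau_S\le\|e_S\|$. With \eqref{eq:G1} this gives the first claim.
The normal equations read
\[
 d=(G'e_S-\gamma_{\ol T})_S+\gamma_{S\setminus H}-((G'G-I)d)_S .
\]
By \eqref{eq:G3} and \eqref{eq:sizes}, the last term has norm at most
$\|d\|/2$. Hence \eqref{eq:G2} gives
\begin{equation}\label{eq:d}
 \|d\|\le2\|\gamma_{S\setminus H}\|+C\tau_S\mu(f).
\end{equation}
Since $(\hat\gamma^S-\gamma)_S=d-\gamma_{S\setminus H}$, this proves
\eqref{eq:R1}.

Now let $S$ be regular. In setting (I), \eqref{eq:R2} is trivial. In setting
(II), at least $m$ elements of $H_1$ lie outside $S$. Therefore $n\tau_S^2$ is
at least $m\max_{j\notin H}\gamma_j^2$, and it is also at least
$\|\gamma_{\ol H}\|^2$. For $B\subset\ol H$ of size $s$, we get
\[
 \|\gamma_B\|^2\le n\tau_S^2\,\frac{\min\{s,m\}}{m}
 \le\frac{n}{m\lambda_m^2}\,\tau_S^2\,\mu(s)^2 .
\]
This proves \eqref{eq:R2}, because $n/(mL)\le2\eta^2/\rho\le4\eta^2/\epsilon\to0$.

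By \eqref{eq:d} and \eqref{eq:R2}, $\|d\|\le C\tau_S\mu(f)=o(\sqrt n\,\tau_S)$.
Also $\|Gd\|\le2\|d\|$ by \eqref{eq:G3}. So the residual has norm
$(1+o(1))\sqrt n\,\tau_S$. Finally,
\[
 \tilde\gamma^S-\gamma=(G'e_S-\gamma_{\ol T})-(G'G-I)d ,
\]
and \eqref{eq:R3} follows from \eqref{eq:G2} and \eqref{eq:G3}.
\end{proof}

\subsection{Selection}

\begin{lemma}\label{lm:select}
Let $S$ be regular with $\hat\tau_S>0$. Then $S^+$ is clean, and
$N=H_0\setminus S^+$ satisfies
\begin{equation}\label{eq:step}
 \kappa\|\beta_N\|^2+\|\gamma_N\|^2\le
 (1+o(1))(1+2\epsilon)^2\,\frac\rho r\,n\tau_S^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_S>0$ and $\tilde\gamma=\tilde\gamma^S$. Suppose that
$B=S^+\setminus H$ has $s\ge f$ elements. By \eqref{eq:R2} and \eqref{eq:R3},
\[
 \|\tilde\gamma_B\|\le(1+o(1))\,\tau\sqrt s\,\lambda_s .
\]
On the other hand, every selected entry has magnitude at least
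$(1+\epsilon)\lambda_R\hat\tau_S$, and $s\le R\le s+h$. We claim that
$\lambda_R\ge(1-o(1))\lambda_s$. If $s\le hL$, this follows from
\eqref{eq:lam}. If $s>hL$, then
$\lambda_s-\lambda_R\le\sqrt{2\log(R/s)}\le\sqrt{2/L}$, while $\lambda_s\ge1$.
Thus $\|\tilde\gamma_B\|\ge(1+\epsilon-o(1))\tau\sqrt s\,\lambda_s$, a
contradiction. So $S^+$ is clean.

By the maximality of $R$, the $i$th largest unselected magnitude is below
$(1+\epsilon)\lambda_{R+i}\hat\tau_S\le(1+\epsilon)\lambda_i\hat\tau_S$. Let $F$
index the $f$ largest unselected entries. Since
$\sum_{i\le f}\log(6p/i)\le f\log(6ep/f)$, we have
$\|\tilde\gamma_F\|\le C\tau\mu(f)$. By \eqref{eq:lam}, every other unselected
entry has magnitude at most $(1+\epsilon+o(1))\sqrt{2L}\,\tau$.

Set $\theta=2(1+2\epsilon)^2L\tau^2$ and $M=\{j\in N:\gamma_j^2>\theta\}$. For
$j\in M\setminus F$ we have $|\tilde\gamma_j|\le(1-\epsilon/2)|\gamma_j|$, and
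hence $|\gamma_j|\le(2/\epsilon)|\tilde\gamma_j-\gamma_j|$. For $j\in M\cap F$
we use $|\gamma_j|\le|\tilde\gamma_j|+|\tilde\gamma_j-\gamma_j|$. Applying
\eqref{eq:R3} with $A=H$ gives
\[
 \|\gamma_M\|\le\frac2\epsilon\,\|(\tilde\gamma-\gamma)_H\|+\|\tilde\gamma_F\|
 \le C\tau\mu(f).
\]
By Fact \ref{f:bounds} and \eqref{eq:sizes}, the contribution of $M$ to the left
side of \eqref{eq:step} is at most
$\epsilon^{-2}\|\gamma_M\|^2=o(1)(\rho/r)\,n\tau^2$. By \eqref{eq:W1}, the
contribution of $N\setminus M$ is at most $(1+o(1))k\theta/r$. Since
$k\theta=(1+2\epsilon)^2\rho\,n\tau^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:upper} and \ref{thm:cs}(i)}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The empty set is regular. By Lemma \ref{lm:select} and induction, every round
starts from a regular set, and $\hat S$ is clean.

We first count the rounds. Each number $n\tau_S^2$ is the sum of some of the
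$h+1$ numbers $n\sigma^2+\|\gamma_{\ol H}\|^2$ and $\gamma_j^2$, $j\in H$. If it
is positive, it lies in $[x,(h+1)x]$, where $x$ is one of these numbers. From
one round to the next, $\tau_S^2$ shrinks by a factor of at least
$1-\epsilon/2$, by Lemma \ref{lm:refit}. So there are at most $Ch\log h$ rounds,
which is $o(n\log n)$ by \eqref{eq:sizes}.

If the algorithm stops in step 1, then $\tau_S=0$. Thus $\gamma$ is supported on
$S\cap H$, and $\hat\beta=\beta$ by \eqref{eq:R1}. Otherwise, let $S$ be the set
from which the last round starts, so that $\hat S=S^+$. Put
\[
 N=H_0\setminus S^+,\qquad \nu=n\sigma^2+\|\gamma_{\ol{H_0}}\|^2 .
\]
By definition, $n\tau_{S^+}^2\le\nu+\|\gamma_N\|^2$. We claim that
\begin{equation}\label{eq:stop}
 (1-\epsilon-o(1))\,n\tau_S^2\le\nu+\|\gamma_N\|^2 .
\end{equation}
If $\hat\tau_{S^+}^2\ge(1-\epsilon)\hat\tau_S^2$, this follows from Lemma
\ref{lm:refit}. The remaining case is that $|S^+|\ge m$ in setting (II). As
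$S^+$ is clean, it then contains at least $m-|H_0|-f\ge m/2$ elements of $H_1$.
Also $m\le R\le h+f$, so $\lambda_R^2\ge L$ and
$\|\tilde\gamma^S_{H_1}\|^2\ge mL\hat\tau_S^2/2$. By \eqref{eq:R3},
$\|(\tilde\gamma^S-\gamma)_{H_1}\|^2=o(kL\tau_S^2)$. Hence
$\nu\ge\|\gamma_{H_1}\|^2\ge mL\tau_S^2/4$. Since $n/(mL)\to0$, this proves
\eqref{eq:stop}.

Let $b=\frac{(1+2\epsilon)^2}{1-\epsilon}\cdot\frac\rho r$. By
\eqref{eq:regime}, $b\le1-2\epsilon$. Combining \eqref{eq:step} and
\eqref{eq:stop},
\[
 \kappa\|\beta_N\|^2+\|\gamma_N\|^2\le(1+o(1))\,b\,\bigl(\nu+\|\gamma_N\|^2\bigr).
\]
Therefore
\[
 \|\beta_N\|^2\le(1+o(1))\,b\nu/\kappa,\qquad \|\gamma_N\|^2\le\nu/\epsilon .
\]
In particular, $n\tau_S^2$ and $n\tau_{S^+}^2$ are at most $C\nu$.

It remains to bound the error on the selected coordinates. Apply \eqref{eq:R1}
to the clean set $S^+$, and \eqref{eq:R2} to the regular set $S$ with
$B=S^+\setminus H$. Together with \eqref{eq:sizes}, these give
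\[
 \|(\hat\gamma^{S^+}-\gamma)_{S^+}\|^2\le
 C(\tau_S^2+\tau_{S^+}^2)\mu(f)^2=o(1)\,b\nu .
\]
Since $w_j\ge\kappa\epsilon^2$, we get
$\|(\hat\beta-\beta)_{S^+}\|^2=o(1)\,b\nu/\kappa$. Off $S^+$, the squared error
is at most $\|\beta_N\|^2+\|\beta_{\ol{H_0}}\|^2\le\|\beta_N\|^2+t$. By
\eqref{eq:W2}, we conclude that
\[
 \|\hat\beta-\beta\|^2\le t+(1+o(1))\,\frac b\kappa\,(n\sigma^2+t).
\]
Finally, Fact \ref{f:bounds} and $\epsilon\le1/100$ give
\[
 \frac b\kappa\le\frac{(1+2\epsilon)^3}{(1-\epsilon)(1-\epsilon^2)}\cdot
 \frac\rho r\,\cE(r)\le(1+7.5\epsilon)\,\frac\rho r\,\cE(r). \qedhere
\]
\end{proof}

Theorem \ref{thm:upper} is setting (I), where $t=0$. For Theorem
\ref{thm:cs}(i), choose $\epsilon\le\min\{1/100,\delta/9\}$ so small that
$\rho_\alpha\ge\epsilon$, and take $r=\rho_\alpha$. Since
$\rho_\alpha\le2\log\alpha$, we have $r=o(\min\{L,\sqrt k\})$. Use only
$\lceil(1+8\epsilon)2kL/r\rceil$ of the rows. Then \eqref{eq:regime} holds and
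$\rho\ge r/2$, so we are in setting (II) with $\beta=x$. The error is at most
$(1+\cE(r))t=\alpha t$. Halting the algorithm after $n\log n$ rounds makes its
running time polynomial on every input. \qed

\section{Lower bounds}\label{sec:lower}

A design must work for every amplitude of the signal. Equivalently, it must work
for one signal at every noise level. At each level, a good estimator identifies
a certain fraction of the support, and this uses up part of the energy of $X$.
We add up these costs with the entropy power inequality, following Bergmans'
converse for the Gaussian broadcast channel \cite{Bergmans}.

Let $q=\lfloor p/k\rfloor$, and fix $k$ disjoint blocks of $q$ coordinates. Let
$\xi\in\{0,1\}^p$ have a single one in each block, at independent uniform
positions, and zeros elsewhere. For a fixed matrix $X$ and $\Delta>0$, put
\[
 Y_i=X\xi+\sqrt{i\Delta}\,Z,\qquad i=1,2,\dots,
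\]
where $Z\sim\N(0,I_n)$ is independent of $\xi$. Independence of the blocks gives
$\tr\Cov(X\xi)\le\|X\|_F^2/q$.

\subsection{Entropy power across noise levels}

We write $\Ent$ for Shannon entropy and $\mathsf h$ for differential entropy.
The entropy power of $Y$ is $\EP(Y)=e^{2\mathsf h(Y)/n}/(2\pi e)$, and
$\EP(Y\mid V)$ is defined in the same way from $\mathsf h(Y\mid V)$. We use two
classical facts \cite[Chapter 17]{CT}. The first is $\EP(Y)\le\tr\Cov(Y)/n$. The
second is the entropy power inequality
$\EP(Y+\sqrt\Delta Z')\ge\EP(Y)+\Delta$, where $Z'$ is an independent standard
Gaussian vector. Since $x\mapsto\log(e^x+\Delta)$ is convex, this inequality
also holds conditionally on a variable $V$ when $Z'$ is independent of $(Y,V)$.

\begin{lemma}\label{lm:epi}
Let $V_1,\dots,V_J$ be functions of $\xi$ with $\Ent(V_i\mid Y_i)\le n\zeta/2$
for each $i$. Then
\[
 \Delta\sum_{i=1}^Je^{2\Ent(V_i)/n}\le
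 e^{J\zeta}\left(\frac{\|X\|_F^2}{nq}+J\Delta\right).
\]
\end{lemma}

\begin{proof}
Let $2\le i\le J$ and $V=V_i$. We have
\[
 \mathsf h(Y_i)=\mathsf h(Y_i\mid V)+\Ent(V)-\Ent(V\mid Y_i),\qquad
 \mathsf h(Y_{i-1}\mid V)\ge\mathsf h(Y_{i-1})-\Ent(V).
\]
The conditional entropy power inequality therefore gives
\[
 \EP(Y_i)\ge e^{2\Ent(V)/n-\zeta}\bigl(\EP(Y_{i-1}\mid V)+\Delta\bigr)
 \ge e^{-\zeta}\bigl(\EP(Y_{i-1})+\Delta e^{2\Ent(V)/n}\bigr).
\]
For $i=1$, the outer inequality holds with $\EP(Y_0)$ replaced by zero, because
$\EP(Y_1\mid V_1)\ge\EP(Y_1\mid\xi)=\Delta$. Iterate, and use
$\EP(Y_J)\le\tr\Cov(Y_J)/n$.
\end{proof}

\subsection{From estimates to messages}

Lemma \ref{lm:epi} requires messages $V_i$ that depend on $\xi$ alone. The part
of the support found by an estimator is not such a message, since it also
depends on the noise. We take instead the part that is found with non-negligible
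probability. A blowing-up argument, in the spirit of \cite{AGK}, shows that this
part can be decoded at a slightly lower noise level. The proof is in the
Appendix.

\begin{lemma}\label{lm:message}
Let $0<\delta\le1/5$ and $1\le i\le J$. Let $\hat\xi$ be any function of
$Y_{i+1}$, and put $u=\E\min\{1,\|\hat\xi-\xi\|^2/k\}$. There is a function $V$
of $\xi$ such that
\[
 \Ent(V)\ge(1-u-4\delta)\,k\log q,\qquad
 \Ent(V\mid Y_i)\le\delta k\log q+C_{\delta,J}\,k ,
\]
where $C_{\delta,J}$ depends only on $\delta$ and $J$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:lower}}

Put $B=\cE((1-\epsilon)\rho)$. Suppose that a design, an estimator and a number
$\pi=\pi_p\ge0$ satisfy
\begin{equation}\label{eq:hyp}
 \E\min\left\{1,\ \frac{s\,\|\hat\beta-\beta\|^2}{n\sigma^2B}\right\}\le s+\pi
 \qquad\text{for all }s>0\text{ and }\|\beta\|_0\le k .
\end{equation}
This holds if $\pi$ is the supremum of probabilities in the theorem. It also
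holds with $\pi=0$ if the maximal risk is at most $n\sigma^2B$. Both assertions
of the theorem will therefore follow once we show that
$\liminf\pi\ge\epsilon/2$ along any sequence on which \eqref{eq:hyp} holds.

Fix an integer $J$ and $0<\delta\le1/5$, and let $\Delta=k/(JnB)$. When
$\beta=\sigma\xi/\sqrt{i\Delta}$, the vector $\sqrt{i\Delta}\,y/\sigma$ is
distributed as $Y_i$. So $\hat\xi_i=\sqrt{i\Delta}\,\hat\beta/\sigma$ is an
estimate of $\xi$ based on $Y_i$, and
\[
 \frac{\|\hat\xi_i-\xi\|^2}{k}=\frac iJ\cdot\frac{\|\hat\beta-\beta\|^2}{n\sigma^2B}.
\]
Condition on all the randomness of the design, and let $u_i$ be the conditional
expectation of $\min\{1,\|\hat\xi_i-\xi\|^2/k\}$. By \eqref{eq:hyp},
$\E u_i\le i/J+\pi$.

For large $p$ we have $(1-\delta)L\le\log q\le L$ and
$C_{\delta,J}\le\delta L$. Apply Lemma \ref{lm:message} to $\hat\xi_{i+1}$ for
$i=1,\dots,J$. It yields messages with
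\[
 2\Ent(V_i)/n\ge\rho(1-u_{i+1}-5\delta),\qquad
 2\Ent(V_i\mid Y_i)/n\le2\delta\rho .
\]
Insert these in Lemma \ref{lm:epi} and divide by $J\Delta=k/(nB)$. Then average
over the design, using Jensen's inequality and $\E\|X\|_F^2\le p$. We obtain
\[
 \frac1J\sum_{i=1}^J\exp\Bigl\{\rho\Bigl(1-\frac{i+1}{J}-\pi-5\delta\Bigr)\Bigr\}
 \le e^{2J\delta\rho}\Bigl(1+\frac{p}{kq}\,B\Bigr).
\]
The left side is at least $e^{-\rho(2/J+\pi+5\delta)}\int_0^1e^{\rho s}\,ds$.

Let $\psi(x)=\log\int_0^1e^{xs}\,ds=\log(1+\cE(x))$. This function is convex,
with $\psi'(0)=1/2$ and $\psi(x)\le x$ for $x\ge0$. Since $1\le p/(kq)\to1$,
\[
 \log\Bigl(1+\frac p{kq}B\Bigr)\le\frac p{kq}\log(1+B)
 \le\psi((1-\epsilon)\rho)+o(1)\rho .
\]
Taking logarithms in the previous inequality, we find
\[
 \frac{\epsilon\rho}{2}\le\psi(\rho)-\psi((1-\epsilon)\rho)
 \le\rho\Bigl(\pi+\frac2J+(2J+5)\delta+o(1)\Bigr).
\]
Divide by $\rho$, and let $p\to\infty$, then $\delta\to0$, then $J\to\infty$.
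\qed

\subsection{Proof of Theorem \ref{thm:cs}(ii)}

As in \cite{PW11}, we let the tail of the signal play the role of noise. The
assumptions give $n=O(kL)=o(p)$. We may replace the rows of $A$ by an
orthonormal basis of an $n$-dimensional space containing them, because the
original measurements can be computed from the new ones. Let $P=A'A$,
$P^\perp=I-P$, and $X=\sqrt{p/n}\,A$. Then $\|X\|_F^2=p$.

Fix a $k$-sparse $\beta$ and let $x=\beta+g$, where $g\sim\N(0,(n/p)I_p)$ is
independent of $A$. Then $y=Xx$ follows \eqref{eq:model} with $\sigma=1$. Define
\[
 \hat\beta=P^\perp\hat x+Px ,
\]
which can be computed from $y$. With $v=P^\perp(\hat x-\beta)$, we have
\[
 \|\hat\beta-\beta\|^2=\|v\|^2+\|Pg\|^2=\|v\|^2+o_{\P}(n).
\]
Given the design, $v$ depends on $g$ only through $Pg$, so it is independent of
$P^\perp g$. Thus $\langle v,P^\perp g\rangle=\|v\|\sqrt{n/p}\,W$ with $W$
standard normal, and $2|\langle v,P^\perp g\rangle|\le(\|v\|^2+nW^2)/\sqrt p$.
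It follows that
\[
 \|\hat x-x\|^2\ge\|v-P^\perp g\|^2\ge(1-p^{-1/2})\|v\|^2+(1-o_{\P}(1))\,n .
\]
With probability at least $1-\pi_\alpha$, the left side is at most
$\alpha\|g\|^2=(1+o_{\P}(1))\alpha n$. Since $\alpha/(\alpha-1)$ is bounded, on
this event
\[
 \|\hat\beta-\beta\|^2\le(1+o_{\P}(1))(\alpha-1)n=(1+o_{\P}(1))\,n\,\cE(\rho_\alpha),
\]
uniformly in $\beta$. Now $\rho_\alpha\le(1-\delta)\rho$, and $\cE(s)/s$ is
increasing. Hence
\[
 \sup_{\|\beta\|_0\le k}
 \P\bigl(\|\hat\beta-\beta\|^2>n\,\cE((1-\delta/2)\rho)\bigr)\le\pi_\alpha+o(1).
\]
Theorem \ref{thm:lower} with $\epsilon=\delta/2$ gives
$\liminf\pi_\alpha\ge\delta/4$. \qed

\section{Discussion}

When the design can be chosen, the single function $\cE$ describes the trade-off
between the number of measurements and the accuracy of sparse estimation. To
first order, requiring polynomial time costs nothing. The optimal procedure also
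keeps the link between testing and estimation found in \cite{ABDJ,SC}. It
selects variables by a step-up rule, and when $\beta$ has $k$ nonzero entries,
Lemma \ref{lm:select} shows that it makes only $o(k)$ false discoveries.

Our results have limitations. They are first-order asymptotics in $\log(p/k)$,
so the error terms vanish slowly, and we make no claim about moderate
dimensions. The upper bounds hold in probability and need $k\to\infty$. They
rely on the signal being fixed before the scales are drawn. Outside the regime
$\rho\to0$, the optimal design, though not the regression estimator, uses the
value of $\rho$. The lower bounds do not cover sequential designs, in which a
row may depend on earlier responses.

Three problems seem natural. The first is to find the limit when all columns
must have the same length. The second is to treat $k$ proportional to $p$, where
estimating the selected coefficients is no longer negligible. The third is to
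attain the same constants with structured matrices and a decoder that runs in
nearly linear or sublinear time.

\appendix
\section{Proofs of technical results}

\subsection{Proofs for Section \ref{sec:scales}}

\begin{proof}[Proof of Lemma \ref{lm:energy}]
We may discard the indices with $\beta_j=0$. Let $\Psi(\theta)$ be the sum in
the lemma divided by $\theta$. Fact \ref{f:key} with $x=\theta/\beta_j^2$ gives
$\E\Psi(\theta)\le k_0/r$. Put $c_j=(\kappa+w_j)/w_j\le\epsilon^{-2}$ and
$Q(x)=\sum_{j\in H_0}c_j\one\{\gamma_j^2\le x\}$. Since
$x\one\{x\le1\}=\one\{x\le1\}-\int_0^1\one\{x\le s\}\,ds$ for $x\ge0$,
\[
 \Psi(\theta)=Q(\theta)-\int_0^1Q(s\theta)\,ds .
\]
So we may take $D=2\sup_x|Q(x)-\E Q(x)|$. The summands of $Q$ are independent.
By symmetrization with independent random signs $\varepsilon_j$,
\[
 \E D\le4\E\sup_x\Bigl|\sum_{j\in H_0}\varepsilon_jc_j\one\{\gamma_j^2\le x\}\Bigr| .
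\]
Given $w$, the supremum is at most the largest absolute partial sum of the
$\varepsilon_jc_j$, taken in increasing order of $\gamma_j^2$. By Doob's $L^2$
inequality, its mean is at most $2(\sum_jc_j^2)^{1/2}\le2\epsilon^{-2}\sqrt{k_0}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:iter}}

We use the following standard bounds \cite{Ledoux,DS}, for $x>0$.
\begin{itemize}
\item If $\zeta$ is a centered Gaussian vector in $\R^s$ with covariance at most
 $I$, then $\P(\|\zeta\|>\sqrt s+x)\le e^{-x^2/2}$. If the covariance is $I$,
 then also $\P(\|\zeta\|<\sqrt s-1-x)\le e^{-x^2/2}$.
\item An $s\times s'$ matrix of independent standard normals has norm at most
 $\sqrt s+\sqrt{s'}+x$, except with probability $e^{-x^2/2}$. If $s\ge s'$, its
 singular values lie within $\sqrt{s'}+x$ of $\sqrt s$, except with probability
 $2e^{-x^2/2}$.
\end{itemize}
Put $x_s=\sqrt{2s\log(6p/s)}$, so that $\mu(s)=\sqrt s+x_s$. Since
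$\binom ps\le(ep/s)^s$,
\begin{equation}\label{eq:union}
 \sum_{s=1}^p\binom ps e^{-x_s^2/2}\le\sum_{s\ge1}(e/6)^s<1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:gauss}]
Recall that $h\to\infty$, $h=o(\mu(f)^2)$ and $\mu(f)^2=o(n)$.

The bounds \eqref{eq:G1} and \eqref{eq:G2} depend on $S$ only through
$T=S\cap H$. Fix $T\subset H$ and write $e=e_T$, $\tau=\tau_T$. If $\tau=0$,
there is nothing to prove. Otherwise, the $i$th row of $G$ has covariance
$\gamma_{\ol T}/n$ with $e_i$. It is therefore the sum of
$e_i\gamma_{\ol T}/(n\tau^2)$ and a centered Gaussian vector that is independent
of $e_i$ and has covariance $\Gamma/n$, where
$\Gamma=I-\gamma_{\ol T}\gamma_{\ol T}'/(n\tau^2)\preceq I$. Summing over the
independent rows,
\[
 G'e-\gamma_{\ol T}=\Bigl(\frac{\|e\|^2}{n\tau^2}-1\Bigr)\gamma_{\ol T}
 +\frac{\|e\|}{\sqrt n}\,\zeta,\qquad \zeta\sim\N(0,\Gamma).
\]
By the bounds above and \eqref{eq:union}, except with probability $4e^{-2h}$,
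\[
 \bigl|\|e\|/\tau-\sqrt n\bigr|\le3\sqrt h,\qquad
 \|\zeta_H\|\le3\sqrt h,\qquad
 \|\zeta_B\|\le\mu(|B|)+2\sqrt h\ \text{ for all }B .
\]
The first of these gives \eqref{eq:G1}. As $\|\gamma_{\ol T}\|\le\sqrt n\,\tau$,
it also shows that the first term in the decomposition has norm at most
$7\sqrt h\,\tau$. The other two give
$\|\zeta_A\|\le\mu(|A\setminus H|)+5\sqrt h$. This proves \eqref{eq:G2} for the
given $T$. A union bound over $T$ leaves a failure probability of at most
$4\cdot2^he^{-2h}\to0$.

For \eqref{eq:G3}, enlarge $S$ to $H\cup F$, where $F\subset\ol H$ and $|F|=f$.
Let $x=x_f+2\sqrt h$, so that $\sqrt{|S|}+x\le2\mu(f)$. For fixed $F$, except
with probability $2e^{-x^2/2}$, the singular values of $G_S$ lie within
$2\mu(f)/\sqrt n$ of one. In that case
\[
 \|G_S'G_S-I\|\le C\mu(f)/\sqrt n,\qquad \|G_S\|\le2 .
\]
For a nonempty $B\subset\ol S$, conditionally on $G_S$, the matrix $G_B'G_S$ has
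independent $\N(0,G_S'G_S/n)$ rows. So, except with probability
$e^{-(x^2+x_{|B|}^2)/2}$,
\[
 \|G_B'G_S\|\le\frac{\|G_S\|}{\sqrt n}
 \bigl(\sqrt{|B|}+\sqrt{|S|}+x+x_{|B|}\bigr)
 \le\frac{\|G_S\|}{\sqrt n}\bigl(\mu(|B|)+2\mu(f)\bigr).
\]
By \eqref{eq:union}, these bounds hold for all $F$ and $B$, except with
probability $3e^{-2h}$. To obtain \eqref{eq:G3}, split $A$ into $A\cap S$ and
$B=A\setminus S\subset A\setminus H$.
\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

We need two facts about a standard Gaussian vector $Z$ and a Borel set $A$. The
first is a consequence of the Neyman--Pearson lemma: for every vector $v$,
\[
 \P(Z+v\in A)\le\Phi\bigl(\Phi^{-1}(\P(Z\in A))+\|v\|\bigr).
\]
The second is the Gaussian isoperimetric inequality \cite{Ledoux}: the
$s$-neighborhood of $A$ has probability at least
$\Phi(\Phi^{-1}(\P(Z\in A))+s)$.

\begin{proof}[Proof of Lemma \ref{lm:message}]
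Let $\Lambda=1+\delta^{-2}$. Define the list
$\cL(Y_{i+1})=\{j:\hat\xi_j\ge\delta\}$ if this set has at most $\Lambda k$
elements, and let the list be empty otherwise. In the first case, each element
of $\supp\xi$ missing from the list adds at least
$(1-\delta)^2\ge1/(1+3\delta)$ to $\|\hat\xi-\xi\|^2$. In the second case,
$\|\hat\xi-\xi\|^2\ge k$. Hence
$\E|\supp\xi\setminus\cL(Y_{i+1})|\le(u+3\delta)k$. Set
\[
 V=\bigl\{j\in\supp\xi:\ \P(j\in\cL(Y_{i+1})\mid\xi)\ge\delta\bigr\}.
\]
This is a function of $\xi$, and $\E|V|\ge(1-u-4\delta)k$. Given $V$, the vector
$\xi$ has at most $q^{k-|V|}$ possible values. Therefore
\[
 \Ent(V)=\Ent(\xi)-\Ent(\xi\mid V)\ge\E|V|\log q ,
\]
which is the first claim.

For the second, let $\phi_j(y)=\P(j\in\cL(y+\sqrt\Delta\,Z'))$, where $Z'$ is
standard Gaussian. Fix $\xi$ and $j\in V$. Then $\E\phi_j(Y_i)\ge\delta$, so
$\P(\phi_j(Y_i)\ge\delta/2)\ge\delta/2$. Unless $\phi_j\equiv1$, the first fact
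shows that $z\mapsto\Phi^{-1}(\phi_j(X\xi+\sqrt{i\Delta}\,z))$ is
$\sqrt J$-Lipschitz. Put
\[
 s=\Phi^{-1}(1-\delta)-\Phi^{-1}(\delta/2),\qquad
 \delta_1=\Phi\bigl(\Phi^{-1}(\delta/2)-s\sqrt J\bigr)>0 .
\]
By the second fact, $\P(\phi_j(Y_i)\ge\delta_1\mid\xi)\ge1-\delta$.

Now let $\cL'=\{j:\phi_j(Y_i)\ge\delta_1\}$, a function of $Y_i$. We have just
shown that $\E|V\setminus\cL'|\le\delta k$. Since $\sum_j\phi_j\le\Lambda k$, we
also have $|\cL'|\le\Lambda k/\delta_1$. Given $Y_i$, the set $V\cap\cL'$ thus
has at most $2^{\Lambda k/\delta_1}$ possible values. The set $V\setminus\cL'$
is determined by the blocks that it meets and by one position in each of them.
Consequently,
\[
 \Ent(V\mid Y_i)\le\frac{\Lambda k}{\delta_1}\log2+k\log2+\delta k\log q .
 \qedhere
\]
\end{proof}

\end{document}
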